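\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\logit}{logit}

\begin{document}

\title{Multi-Winner Elections: Strategyproofness, Randomization, and the Exclusion of Large Minorities}
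\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much representation a strategyproof mechanism can guarantee in approval-based multi-winner elections.
\emph{Justified Representation} (JR) is known to be incompatible with strategyproofness, even for randomized mechanisms.
The known impossibilities concern groups of about $n/k$ voters, where $n$ is the number of voters and $k$ is the number of seats.
They leave open whether a large enough committee can protect every cohesive group that contains a fixed fraction of the electorate.

We prove that no number of seats is enough.
For every $k$, and for sufficiently many voters and candidates, every \emph{Ex-Ante Strategyproof} mechanism has a profile at which, with probability arbitrarily close to one, $3n/8$ voters who agree on $k$ candidates approve no winner.
No efficiency or symmetry axiom is assumed.
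Since Approval Voting is strategyproof and protects every cohesive majority, the best approximation factor for JR lies between $3k/8$ and $k/2$.
In approval-based budget division, we show that every strategyproof rule can give arbitrarily small average utility to a cohesive group of $3n/8$ voters.

Both results persist if voters may gain a small constant amount by misreporting, where the constant does not depend on $n$.
The hard profiles have $2^{O(n)}$ candidates, and exponentially many candidates are necessary for this robust form of the committee result.
\end{abstract}

\section{Introduction}

In an approval-based multi-winner election, each of $n$ voters submits a set of acceptable candidates, and a rule selects a committee of $k$ candidates; see Lackner and Skowron~\cite{lackner2023} for an overview.
A principal reason to elect several winners is to give a voice to groups other than the majority.

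\emph{Justified Representation} (JR)~\cite{aziz2017} is the most basic axiom expressing this goal.
Call a group of voters cohesive if its members approve a common candidate.
JR forbids a cohesive group of $n/k$ voters in which nobody approves a winner.
With sincere voters, much stronger guarantees are available, including \emph{Extended Justified Representation}~\cite{aziz2017} and core stability~\cite{becker2026}.

With strategic voters, the situation is different.
Peters~\cite{peters2018} proved that a deterministic rule cannot combine weak forms of proportionality, strategyproofness, and efficiency.
Ai and Tao~\cite{ai2026} showed that JR is incompatible with strategyproofness even if the rule may randomize, may leave seats empty, and need not be efficient.
Both proofs start from an election with three voters and three seats, and both use groups that exactly meet the quota $n/k$.

These results do not tell us how much representation must be given up.
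They are consistent with a strategyproof rule that protects all cohesive groups of $2n/k$ voters, which would be nearly as useful as JR.
They are also consistent with the far weaker statement that, given enough seats, some strategyproof rule protects every cohesive third of the electorate.
On the other side, \emph{Approval Voting} (AV), which elects the $k$ most approved candidates, is strategyproof but offers no protection to minorities.
We ask whether any strategyproof rule, possibly randomized, can do substantially better than AV.

\subsection{Our Results}

Our main result answers this question in the negative.
Fix any committee size $k$ and any $\eps>0$.
If there are sufficiently many voters and candidates, then every Ex-Ante Strategyproof rule has a profile at which, with probability at least $1-\eps$, a cohesive group of at least $3n/8$ voters has no represented member (Theorem~\ref{thm:committee}).
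The group agrees on $k$ candidates, so its proportional entitlement is three eighths of the committee.
As in the theorem of Ai and Tao, the rule may leave seats empty and is subject to no other axiom.

The fraction $3/8$ does not depend on $k$.
Hence, the best factor by which a strategyproof rule can approximate JR is $\Theta(k)$, and AV is optimal up to a factor of $4/3$ (Corollary~\ref{cor:approx}).
In terms of the \emph{Proportionality Degree}~\cite{skowron2021}, the guarantee for groups that deserve $\ell$ seats is zero for every $\ell\le 3k/8$.

We derive this result from a theorem on approval-based budget division.
Every strategyproof budget rule has a profile at which a cohesive group of more than $3n/8$ voters receives average utility at most $\eps$ (Theorem~\ref{thm:budget}).
In particular, strategyproofness alone excludes every constant approximation of \emph{Average Fair Share} (AFS) and of the core (Corollary~\ref{cor:afs}).

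Both theorems hold for rules under which a voter can gain up to $\delta$ by misreporting, where $\delta>0$ does not depend on $n$.
Thus, if a rule protects large minorities, then the worst-case gain of a single manipulator does not vanish as the electorate grows.
Our profiles have $2^{O(n)}$ candidates.
A sampling argument shows that this robust form of the committee theorem is false with $2^{o(n)}$ candidates when $k\ge3$ (Proposition~\ref{prop:sampling}).

We do not determine the exact threshold between $3/8$ and $1/2$.
Our elections are also very large, so our results complement the small examples in~\cite{peters2018,ai2026} and do not replace them.

\subsection{Related Work}

Kluiving et al.~\cite{kluiving2020} extend the impossibility of Peters to irresolute rules under Pareto efficiency, and Delemazure et al.~\cite{delemazure2023} prove an impossibility for anonymous party-approval rules.
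These results also concern groups of quota size.
Another line of work weakens the incentive requirement to \emph{Risk-Avoiding Truthfulness}~\cite{hartman2025,sinay2026,ai2026}.

Budget division with approval ballots goes back to Bogomolnaia, Moulin, and Stong~\cite{bms2005}.
Brandl et al.~\cite{brandl2021} show that a strategyproof and efficient rule cannot give every voter positive utility.
Without efficiency, strategyproof rules can give every voter utility $1/n$~\cite{abm2020}, but the standard examples approximate AFS only within a factor of $\Theta(n)$~\cite{aziz2024}.
Aziz, Lederer, and Vollen~\cite{alv2026} prove that every rule satisfying AFS exactly has incentive ratio at least two.
Our lower bound applies to every constant approximation of AFS and does not use efficiency.

On the positive side, a rule is approximately strategyproof if no single ballot has much influence.
Fain, Goel, and Munagala~\cite{fain2016} use this observation to approximate the core when there are few projects, and Kehne, Schmidt-Kraepelin, and Sornat~\cite{kehne2025} study proportional committee rules with low sensitivity.
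Our theorems show that this approach cannot extend to arbitrary numbers of candidates.

Our proof begins by averaging over candidate names, as does that of Ai and Tao~\cite{ai2026}.
It then uses random candidates with hidden approval probabilities and compares the observed approvals with those probabilities.
This device is familiar from fingerprinting codes~\cite{tardos2008} and from their use in lower bounds for differential privacy~\cite{bun2014}.

\section{Preliminaries}

There are $n$ voters, forming the set $N=\{1,\ldots,n\}$, and $m$ candidates, forming the set $C$.
A profile $\calA=(A_1,\ldots,A_n)$ lists a ballot $A_i\subseteq C$ for each voter.
We write $\calA[i\leftarrow R]$ for the profile in which $A_i$ is replaced by $R$.
A nonempty group $G\subseteq N$ is \emph{Cohesive} if $\bigcap_{i\in G}A_i\ne\varnothing$.
A committee $W\subseteq C$ represents voter $i$ if $W\cap A_i\ne\varnothing$.

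\begin{definition}
For $\kappa>0$, a committee satisfies \emph{$\kappa$-JR} if it represents some member of every cohesive group of at least $\kappa n/k$ voters.
The case $\kappa=1$ is JR.
\end{definition}

\begin{definition}
A \emph{Randomized Committee Rule} $\calM$ maps each profile to a lottery over committees with at most $k$ members.
It is \emph{$\delta$-Strategyproof} if, for all $\calA$, $i$, and $R$,
\[
 \E_{W\sim\calM(\calA[i\leftarrow R])}|W\cap A_i|\le\E_{W\sim\calM(\calA)}|W\cap A_i|+\delta.
\]
The case $\delta=0$ is \emph{Ex-Ante Strategyproofness}.
\end{definition}

\begin{definition}
A \emph{Budget Rule} maps each profile $\calA$ to a nonnegative vector $p(\calA)=(p_c)_{c\in C}$ with $\sum_c p_c\le1$.
For $S\subseteq C$, write $p(\calA)(S)=\sum_{c\in S}p_c$, or simply $p(S)$ when the profile is clear.
The utility of voter $i$ is $p(A_i)$.
The rule is \emph{$\delta$-Strategyproof} if $p(\calA[i\leftarrow R])(A_i)\le p(\calA)(A_i)+\delta$ for all $\calA$, $i$, and $R$.
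\end{definition}

A budget rule is \emph{Neutral} if renaming the candidates in the profile renames the coordinates of the output accordingly.
A neutral rule gives equal shares to candidates with the same approvers.

We put $\logit x=\ln(x/(1-x))$.
We use the following form of the \emph{Hoeffding--Azuma Inequality}~\cite{hoeffding1963}.
If each random variable $Z_a$ lies in a fixed interval of length $d_a$ and has mean zero given the previous variables, then, for $x>0$,
\begin{equation}\label{eq:hoeffding}
 \Pr\Bigl[\sum_a Z_a\ge x\Bigr]\le\exp\Bigl(-2x^2\Big/\sum_a d_a^2\Bigr).
\end{equation}
We also use the Chernoff bound that a binomial variable with mean $\mu$ is below $\mu/2$ with probability at most $\exp(-\mu/8)$.

\section{Strategyproofness and Large Minorities}\label{sec:results}

We first state the result for budget rules, which is proved in Sect.~\ref{sec:construction}.

\begin{theorem}\label{thm:budget}
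For every $\eps>0$, there are $\delta>0$ and integers $K,n_0$ such that the following holds whenever $n\ge n_0$ and $m\ge K^n$.
Every $\delta$-Strategyproof budget rule has a profile with a cohesive group $G$ such that
\[
 |G|\ge0.376\,n\qquad\text{and}\qquad\frac1{|G|}\sum_{i\in G}p(A_i)\le\eps.
\]
\end{theorem}

To pass to committees, we group the candidates into lists of length $k$ and regard the expected fraction of seats won by a list as its share of the budget.

\begin{theorem}\label{thm:committee}
For every $k\ge1$ and $\eps>0$, there are $\delta>0$ and integers $K,n_0$ such that the following holds whenever $n\ge n_0$ and $m\ge K^n$.
For every $\delta$-Strategyproof randomized committee rule $\calM$, there are a profile $\calA$ and a set $S$ of $k$ candidates such that
\[
 \Pr_{W\sim\calM(\calA)}\Bigl[\bigl|\{i\in N:S\subseteq A_i,\ W\cap A_i=\varnothing\}\bigr|\ge\tfrac38n\Bigr]\ge1-\eps.
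\]
\end{theorem}
\begin{proof}
Let $\delta,K',n_0'$ be given by Theorem~\ref{thm:budget} for $\eps'=\eps/(1000k)$.
Put $K=2K'$ and $n_0=\max(n_0',k)$.
Since $m\ge k(K')^n$, we can choose $(K')^n$ disjoint sets of $k$ candidates, which we call lists.

Define a budget rule whose candidates are the lists.
Given a profile over lists, replace each ballot by the union of its lists, draw $W$ from $\calM$, and give each list $S$ the share $\E|W\cap S|/k$.
The shares sum to at most one, and the utility of a voter is her expected number of approved winners divided by $k$.
Hence, this budget rule is $\delta$-Strategyproof.

By Theorem~\ref{thm:budget}, at some profile a group $G$ of at least $0.376n$ voters approves a common list $S$ and has average utility at most $\eps'$.
The expected number of represented members of $G$ is therefore at most $k\eps'n=\eps n/1000$.
By Markov's inequality, this number exceeds $n/1000$ with probability at most $\eps$.
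Otherwise, at least $0.375n$ members of $G$ are unrepresented.
\end{proof}

\begin{corollary}\label{cor:approx}
Fix $k\ge1$.
If $\kappa>k/2$, then for all $n$ and $m\ge k$, some deterministic strategyproof rule always satisfies $\kappa$-JR.
If $\kappa\le3k/8$, then for all sufficiently large $n$ and all $m$ sufficiently large in terms of $n$, no Ex-Ante Strategyproof rule always satisfies $\kappa$-JR.
\end{corollary}
\begin{proof}
The second statement follows from Theorem~\ref{thm:committee}.
For the first, use AV with a fixed order for ties, which is strategyproof~\cite{peters2018}.
If a cohesive group has more than $n/2$ voters, then the most approved winner has more than $n/2$ approvers, and one of them belongs to the group.
\end{proof}

A budget division satisfies $\kappa$-AFS if every cohesive group $G$ has average utility at least $|G|/(\kappa n)$.
It is in the $\kappa$-core if no nonempty group $G$ can spend a budget of $|G|/n$ so that each member obtains more than $\kappa$ times her current utility.

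\begin{corollary}\label{cor:afs}
For every constant $\kappa\ge1$, there are $n$ and $m$ for which no strategyproof budget rule always satisfies $\kappa$-AFS, and no strategyproof budget rule always selects from the $\kappa$-core.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:budget} with $\eps=1/(20\kappa)$.
The group $G$ violates $\kappa$-AFS.
At least half of its members have utility at most $1/(10\kappa)$, and these members can spend a budget of at least $0.188$ on their common candidate.
\end{proof}

\section{A Hard Distribution of Profiles}\label{sec:construction}

We now prove Theorem~\ref{thm:budget} by constructing a random profile.
Its voters are \emph{Targets} and \emph{Imitators}.
One candidate, the root, is approved by $85\%$ of the targets, and these voters will form the group $G$.
Many other candidates, the covers, are approved by very few targets and typically by almost all imitators.
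Between the root and the covers, we place a tree of random candidates along which target approval gradually falls and imitator approval gradually rises.

Each tree candidate has a hidden step that determines its approval probabilities, and later steps are much more frequent than earlier ones.
If the approvals of a candidate are well explained by the next step, then the rule cannot find it among the many similar candidates.
Otherwise, the candidate has a surplus of target approvals relative to imitator approvals.
Spending on such candidates rewards an imitator who reports a target ballot that is correlated with her true ballot.
It will follow that a strategyproof rule spends almost nothing on the tree.

\subsection{The Approval Probabilities}\label{sec:schedule}

The tree is built in stages $j=1,\ldots,r$.
In each stage, one type of imitators is active.
Its approval probability $\beta$ rises from a small value $s_j$ to a value $b_j$, while the approval probability of the targets falls along a curve $\alpha_j(\beta)$.

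The first $J$ stages are \emph{Long}, and each has its own active type.
They are given by the next lemma, whose proof is a calculation in Appendix~\ref{app:long}.

\begin{lemma}\label{lem:long}
There are an integer $J\ge1$ and numbers $b,\eps_0\in(0,1)$ with $\eps_0<b$ such that the following holds for all $s_1,\ldots,s_J\in(0,\eps_0]$.
There are decreasing, continuously differentiable functions $\alpha_j:[s_j,b]\to(0,1)$, for $1\le j\le J$, satisfying
\[
 \alpha_j'(\beta)=-\frac{0.82}{J}\min\Bigl\{\frac{1-\alpha_j(\beta)}{1-\beta},\frac{\alpha_j(\beta)}{\beta}\Bigr\},
\]
such that $\alpha_1(s_1)=0.85$, $\alpha_{j+1}(s_{j+1})=\alpha_j(b)$ for $j<J$, and $\eps_0<\alpha_J(b)<0.35$.
\end{lemma}

Fix $0<\eps\le\eps_0$.
All parameters in this subsection depend only on $\eps$.
Voters have types $0,1,\ldots,J+1$ with weights
\[
 w_0=1,\qquad w_1=\cdots=w_J=0.82/J,\qquad w_{J+1}=0.44,
\]
which sum to $2.26$.
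The stages $j>J$ are \emph{Short}.
They all use type $J+1$, and they bring the approval probability of the targets down to $\eps$.
Thus, the active type of stage $j$ is $t(j)=\min(j,J+1)$.

\paragraph{Lengths and tolerances.}
Put $b_j=b$ for every long stage.
Let $Q=\lceil6000/\eps^2\rceil$ and $\theta=5/Q\le\eps^2/1200$.
The short stages form $Q$ consecutive blocks.
Block $g$ has $r_g$ stages, each with $b_j=\theta/r_g$, so the values $b_j$ of all short stages sum to $5$.
Starting from $\tau_{r+1}=\eps/2$, define for $j=r,r-1,\ldots,1$
\begin{equation}\label{eq:tolerances}
\begin{gathered}
 \eta_j=\frac{\tau_{j+1}^2}{10},\qquad
 s_j=\min\Bigl\{\frac{\eta_j}4,\frac{b_j}{1000}\Bigr\},\qquad
 \Lambda_j=\logit b_j-\logit s_j,\\
 \rho_j=\frac{\eta_j}{4+4\Lambda_j},\qquad
 \tau_j=\frac{\rho_j}{10}.
\end{gathered}
\end{equation}
Then, $s_j\le\eps_0$, $\tau_j\le\tau_{j+1}/400$, and $\eta_j\le\eta_{j+1}/2$ for $j<r$.

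The number $\tau_j$ depends only on $\eps$ and $b_j,\ldots,b_r$.
We can therefore choose the block sizes from last to first.
Take $r_Q=1$, and for $g=Q,\ldots,2$, take $r_{g-1}\ge r_g$ so large that
\begin{equation}\label{eq:blocks}
 \exp\bigl(-10^{-5}\eps^2r_{g-1}/\theta\bigr)\le\tau_j\qquad\text{for every stage $j$ in block $g$.}
\end{equation}

\paragraph{Curves.}
For a long stage, take $\alpha_j$ from Lemma~\ref{lem:long}, and put
\[
 h_j=1,\qquad\lambda_j(\beta)=\min\Bigl\{\frac{\beta}{\alpha_j(\beta)},\frac{1-\beta}{1-\alpha_j(\beta)}\Bigr\}.
\]
For a short stage, let $V_j=\sum_{J<j'<j}b_{j'}$.
With a constant $\xi\in(0,1]$ to be chosen, put $h_j=\xi\exp(-V_j-0.01)$, and for $\beta\in[s_j,b_j]$ define
\[
 1-\alpha_j(\beta)=\bigl(1-\alpha_{j-1}(b_{j-1})\bigr)\Bigl(\frac{1-s_j}{1-\beta}\Bigr)^{0.44h_j},
 \qquad\lambda_j(\beta)=\frac{h_j\beta}{\alpha_j(\beta)}.
\]
We choose $\xi$ so that $\alpha_r(b_r)=\eps$.
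This condition is equivalent to
\[
 0.44\sum_{j>J}h_j\ln\frac{1-s_j}{1-b_j}=\ln\frac{1-\eps}{1-\alpha_J(b)}.
\]
The right-hand side is positive and less than $\ln(1/0.65)<0.431$.
The left-hand side is proportional to $\xi$.
Each logarithm in the sum is at least $b_j-s_j\ge0.999b_j$, and $\sum_{j>J}\exp(-V_j)b_j\ge1-\exp(-5)$.
At $\xi=1$, the left-hand side is therefore at least $0.44\cdot0.999\exp(-0.01)(1-\exp(-5))>0.432$.
Hence, the required $\xi$ exists.

In every stage, we now have $\eps\le\alpha_j\le0.85$, $0<\lambda_j\le1$, and, by differentiation,
\begin{equation}\label{eq:ode}
 \frac{d\logit\alpha_j(\beta)}{d\logit\beta}=-w_{t(j)}\lambda_j(\beta).
\end{equation}

\paragraph{Steps.}
For an integer $L$, put $\Delta_j=\Lambda_j/L$.
For $0\le\ell\le L$, define $\beta_{j,\ell}$ by $\logit\beta_{j,\ell}=\logit s_j+\ell\Delta_j$, and put $\alpha_{j,\ell}=\alpha_j(\beta_{j,\ell})$ and $\lambda_{j,\ell}=\lambda_j(\beta_{j,\ell})$.
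Thus,
\begin{equation}\label{eq:endpoints}
 \alpha_{1,0}=0.85,\qquad\alpha_{j+1,0}=\alpha_{j,L}\quad(j<r),\qquad\alpha_{r,L}=\eps.
\end{equation}
For $\ell<L$, write $d_{j,\ell}=\logit\alpha_{j,\ell+1}-\logit\alpha_{j,\ell}$.
By~\eqref{eq:ode} and uniform continuity, we can fix $L$ so large that, for all $j$ and $\ell<L$,
\begin{equation}\label{eq:grid}
 |d_{j,\ell}|\le\Delta_j\le\rho_j,\qquad
 \bigl|d_{j,\ell}+w_{t(j)}\lambda_{j,\ell}\Delta_j\bigr|\le\rho_j\Delta_j/8.
\end{equation}
Finally, put $D=\lceil3/(\eps\tau_1)\rceil$ and $\delta=1/D$.
Note that $D\ge64$.

\subsection{The Random Profile}

From now on, $n$ is sufficiently large in terms of $\eps$.
The notation $o(1)$ refers to $n\to\infty$ and is uniform over all rules.

\begin{definition}
Let $B_j=\lceil\exp(\eta_jn)\rceil$.
The set of \emph{Tree Candidates} is $\calT=\prod_{j=1}^r\{0,1,\ldots,B_j\}$.
The \emph{Root} is $(0,\ldots,0)$ and has stage $0$.
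The stage of any other tree candidate $c$ is the position of its last nonzero coordinate, and its \emph{Parent} is obtained by setting that coordinate to zero.
The \emph{Ancestors} of $c$ are $c$ itself and its iterated parents.
The set of \emph{Covers} is
\[
 \calK=\bigl\{(S,y):S\subseteq N,\ |S|\le\eps n,\ y\in\{1,\ldots,D\}^N\bigr\}.
\]
\end{definition}

A tree candidate has children in every later stage.
Since $B_j+1\le3\exp(\eta_jn)$ and the numbers $\eta_j$ at least double from one stage to the next,
\begin{equation}\label{eq:count}
 \bigl|\{v\in\calT:v\text{ has stage less than }j\}\bigr|\le3^r\exp(\tau_j^2n/5)\qquad(1\le j\le r+1).
\end{equation}
In particular, $|\calT|\le2^n$ and $|\calT|+|\calK|\le(4D)^n$.
We put $K=4D$, and for $m\ge K^n$ we regard $\calT$ and $\calK$ as disjoint subsets of $C$.
Nobody approves the remaining candidates.

\begin{definition}\label{def:profile}
The random profile $\calA$ is generated as follows, with independent draws given the outcomes of the previous items.
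\begin{enumerate}
\item[(i)] Each tree candidate $c$ of stage $j\ge1$ draws a \emph{Step} $\ell_c\in\{0,\ldots,L\}$, where $\Pr[\ell_c=\ell]$ is proportional to $\exp(n\rho_j\Delta_j\ell)$.
Write $\alpha_c,\beta_c,\lambda_c$ for $\alpha_{j,\ell_c},\beta_{j,\ell_c},\lambda_{j,\ell_c}$.
The root has $\ell_c=L$ and $\alpha_c=0.85$.
\item[(ii)] Each voter has type $t$ with probability $w_t/2.26$.
The voters of type $0$ are the targets, and their set is $M$.
The other voters are the imitators.
\item[(iii)] A target $i$ draws, for each $c\in\calT$, a bit $Y_{i,c}$ with mean $\alpha_c$, and approves $c$ exactly when $Y_{i,c}=1$.
She approves the cover $(S,y)$ exactly when $i\in S$.
\item[(iv)] An imitator $i$ of type $t$ draws a bit $X_{i,c}$ with mean $\beta_c$ for each tree candidate $c$ whose stage has active type $t$.
She approves a tree candidate exactly when she drew a $1$ for at least one of its ancestors.
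She approves the cover $(S,y)$ exactly when $y_i\ne1$.
\end{enumerate}
\end{definition}

Write $x_i(c)$ for the indicator that $i$ approves $c$.
Given the steps, the voters are independent.
Throughout the next two subsections, we fix a neutral $\delta$-Strategyproof budget rule and write $p$ for its output at $\calA$.

\subsection{The Gain from Imitation}

We first couple a target ballot with a ballot of type $t\ge1$.
The former will be the report and the latter will be the true ballot.

Fix the steps and the bits $(Y_c)$ of a target ballot.
Define numbers $q^t(c)$ from the root downward, starting with the value $1$ at the root.
Let $c$ have stage $j$ and parent $v$.
If $t(j)\ne t$, put $q^t(c)=q^t(v)$.
Otherwise, put
\begin{equation}\label{eq:coupling}
 q^t(c)=q^t(v)(1-\pi_c),\qquad
 \pi_c=
 \begin{cases}
  \beta_c+\dfrac{\lambda_c}{q^t(v)}(Y_c-\alpha_c),&q^t(v)\ge h_j,\\[8pt]
  \beta_c,&q^t(v)<h_j.
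 \end{cases}
\end{equation}

\begin{lemma}\label{lem:coupling}
Given the steps, the following statements hold.
\begin{enumerate}
\item[(i)] We have $0\le\pi_c\le1$.
If $c$ belongs to a short stage $j$, then $\pi_c\le b_j/\eps$.
\item[(ii)] Given $(Y_c)$, draw independent bits $X_c$ with means $\pi_c$, and form a ballot from them as in Definition~\ref{def:profile}(iv).
This ballot has the distribution of a type-$t$ ballot.
Given $(Y_c)$, it contains $c\in\calT$ with probability $1-q^t(c)$.
\item[(iii)] If $1\le j\le r$ and $v$ has stage less than $j$, then $\Pr[q^{t(j)}(v)<h_j]\le\tau_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i)} The active type of a long stage is not active earlier, so $q^t(v)=1$.
The definition of $\lambda_j$ then gives $\beta_c-\lambda_c\alpha_c\ge0$ and $\beta_c+\lambda_c(1-\alpha_c)\le1$.
In a short stage, the coefficient of $Y_c-\alpha_c$ in~\eqref{eq:coupling} lies in $[0,\beta_c/\alpha_c]$.
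Hence, $0\le\pi_c\le\beta_c/\alpha_c\le b_j/\eps<1/2$.

\emph{(ii)} Reveal the bits candidate by candidate, with parents before children.
Given all earlier bits, $q^t(v)$ is determined and $Y_c$ has mean $\alpha_c$, so $X_c$ has mean $\beta_c$.
Thus, the bits $X_c$ are independent with the required means.
The last statement holds because $q^t(c)$ is the product of $1-\pi_{c'}$ over the ancestors $c'$ of $c$ whose stage has active type $t$.

\emph{(iii)} For a long stage, $q^{t(j)}(v)=1=h_j$.
Suppose that $j$ is a short stage in block $g$.
In the following sums, $c$ ranges over the ancestors of $v$ in short stages.
These ancestors have distinct stages, all less than $j$.
By (i), we have $\sum\beta_c\le V_j$ and $\sum\pi_c^2\le5\theta/\eps^2$.
Since $-\ln(1-x)\le x+x^2$ on $[0,1/2]$,
\[
 -\ln q^{J+1}(v)\le V_j+\sum(\pi_c-\beta_c)+\frac{5\theta}{\eps^2}.
\]
The ancestors in block $g$ contribute at most $\theta/\eps$ to the sum, and $\theta/\eps+5\theta/\eps^2\le0.005$.
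As $h_j\le\exp(-V_j-0.01)$, the event $q^{J+1}(v)<h_j$ requires the ancestors in earlier blocks to contribute more than $0.005$.
This is impossible if $g=1$.
Otherwise, their terms $\pi_c-\beta_c$ are martingale differences, and the squared lengths of their ranges sum to at most $5\theta/(r_{g-1}\eps^2)$.
By~\eqref{eq:hoeffding} and~\eqref{eq:blocks}, the probability is at most $\exp(-10^{-5}\eps^2r_{g-1}/\theta)\le\tau_j$.
\end{proof}

For a target $i$, write $q_i^t(c)$ for the numbers obtained from her bits.
The next quantity measures how much a unit of spending on $c$ contributes to the total gain from imitation.

\begin{definition}
The \emph{Imitation Gain} of $c\in\calT$ is
\[
 \Gamma_c=\frac1n\Bigl(\sum_{i\in M}\sum_{t=1}^{J+1}w_t\bigl(1-q_i^t(c)\bigr)-\sum_{i\notin M}x_i(c)\Bigr).
\]
\end{definition}

We always have $\Gamma_c\ge-1$.
The following lemma is the only place where strategyproofness is used.

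\begin{lemma}\label{lem:sp}
We have $\E\bigl[\sum_{c\in\calT}p_c\Gamma_c\bigr]\le2\delta+o(1)$.
\end{lemma}
\begin{proof}
Fix a voter $i$ and a type $t\ge1$.
Given the steps and the other ballots, draw a target ballot $R$ for $i$ and the coupled type-$t$ ballot $T$ from Lemma~\ref{lem:coupling}(ii).
Strategyproofness gives
\[
 p(\calA[i\leftarrow R])(T)\le p(\calA[i\leftarrow T])(T)+\delta.
\]
At $\calA[i\leftarrow R]$, covers that differ only in $y_i$ have the same approvers.
By neutrality, exactly a fraction $1-1/D$ of the spending on covers goes to covers in $T$.
Taking expectations and using Lemma~\ref{lem:coupling}(ii), we obtain
\[
 \E\Bigl[\sum_{c\in\calT}p_c\bigl(1-q_i^t(c)\bigr)+\bigl(1-\tfrac1D\bigr)p(\calK)\Bigm| i\in M\Bigr]
 \le\E\bigl[p(A_i)\bigm| i\text{ has type }t\bigr]+\delta.
\]
Multiply by $\Pr[i\text{ has type }t]=w_t\Pr[i\in M]$, sum over $t\ge1$, and average over $i$.
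Since $\sum_{t\ge1}w_t=1.26$ and $p(A_i\cap\calK)\le p(\calK)$, this gives
\[
 \E\Bigl[\sum_{c\in\calT}p_c\Gamma_c+p(\calK)\Bigl(\frac{2.26|M|-n}{n}-\frac{1.26|M|}{Dn}\Bigr)\Bigr]\le\delta.
\]
The size $|M|$ is binomial with mean $n/2.26$.
Hence, the term containing $p(\calK)$ has expectation at least $-1/D-o(1)$.
The result follows from $\delta=1/D$.
\end{proof}

We next identify candidates whose imitation gain is positive.
For $1\le j\le r$ and a tree candidate $v$ of stage less than $j$, let
\[
 F_{v,j}=\{i:i\text{ has type }t(j),\ x_i(v)=0\},\qquad
 M_{v,j}=\{i\in M:q_i^{t(j)}(v)<h_j\},
\]
and put
\[
 Z_{v,j}=\frac1n\Bigl(w_{t(j)}\sum_{i\in M}q_i^{t(j)}(v)-|F_{v,j}|\Bigr).
\]
The voters in $F_{v,j}$ are the only imitators who can distinguish $v$ from its children in stage $j$.

\begin{definition}
Let $c$ have stage $j\ge1$ and parent $v$.
Its \emph{Surplus} at step $\ell$ is
\[
 \sigma_c(\ell)=\frac1n\Bigl(w_{t(j)}\lambda_{j,\ell}\sum_{i\in M}\bigl(x_i(c)-\alpha_{j,\ell}\bigr)-\sum_{i\in F_{v,j}}\bigl(x_i(c)-\beta_{j,\ell}\bigr)\Bigr).
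\]
The candidate $c$ is \emph{Exposed} if $\ell_c<L$ and $\sigma_c(\ell_c)>\rho_j/2$.
All other tree candidates, including the root, are \emph{Hidden}.
\end{definition}

\begin{definition}
An outcome of the experiment in Definition~\ref{def:profile} is \emph{Regular} if the following conditions hold.
\begin{enumerate}
\item[(i)] For every $1\le j\le r$ and every $v$ of stage less than $j$, we have $\Gamma_v\ge-\tau_j$, $Z_{v,j}\ge-\tau_j$, and $|M_{v,j}|\le2\tau_jn$.
\item[(ii)] Every candidate of stage $r$ and step $L$ is approved by at most $\eps n$ targets.
\item[(iii)] The root is approved by at least $0.376n$ targets.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
The outcome is regular with probability $1-o(1)$.
In a regular outcome, every exposed candidate $c$ satisfies $\Gamma_c\ge\tau_1$.
\end{lemma}
\begin{proof}
Condition on the steps.
Each of $\Gamma_v$, $Z_{v,j}$, and $|M_{v,j}|/n$ is an average of $n$ independent terms, one for each voter, lying in an interval of length at most $2.26$.
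The first two have mean zero by Lemma~\ref{lem:coupling}(ii), because type $t$ is $w_t$ times as likely as type $0$.
The third has mean at most $\tau_j$ by Lemma~\ref{lem:coupling}(iii).
By~\eqref{eq:hoeffding}, each inequality in condition (i) fails with probability at most $\exp(-\tau_j^2n/3)$.
In condition (ii), the expected number of approving targets is $\eps n/2.26$, so each candidate fails with probability at most $\exp(-2\tau_{r+1}^2n)$.
A union bound using~\eqref{eq:count} proves that both conditions hold with probability $1-o(1)$.
So does condition (iii), since $0.85/2.26>0.376$.

Now let $c$ have stage $j$ and parent $v$, and put $t=t(j)$.
Only the terms of type $t$ differ between $\Gamma_v$ and $\Gamma_c$.
By~\eqref{eq:coupling}, a target $i$ satisfies
\[
 q_i^t(v)-q_i^t(c)=
 \begin{cases}
  \beta_cq_i^t(v)+\lambda_c(x_i(c)-\alpha_c),&i\notin M_{v,j},\\
  \beta_cq_i^t(v),&i\in M_{v,j}.
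 \end{cases}
\]
The number of approving imitators rises by $\sum_{i\in F_{v,j}}x_i(c)$ from $v$ to $c$.
Therefore,
\[
 \Gamma_c=\Gamma_v+\beta_cZ_{v,j}+\sigma_c(\ell_c)-\frac{w_t\lambda_c}{n}\sum_{i\in M_{v,j}}\bigl(x_i(c)-\alpha_c\bigr).
\]
If the outcome is regular and $c$ is exposed, then $\Gamma_c\ge-\tau_j-\tau_j+\rho_j/2-2\tau_j=\tau_j\ge\tau_1$.
\end{proof}

\subsection{Hidden Candidates}

It remains to show that the rule spends almost nothing on hidden candidates.
There are three kinds.
A candidate with a small surplus is concealed by the next step, a candidate at the last step is concealed by the next stage, and a candidate at the end of the last stage is concealed by the covers.

\begin{lemma}\label{lem:step}
The expected spending on hidden candidates $c$ with $\ell_c<L$ is $o(1)$.
\end{lemma}
\begin{proof}
Given the types, the joint probability of the steps and the approvals of the tree candidates is a product with one factor for each tree candidate.
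For a candidate $c$ of stage $j\ge1$ with parent $v$, the step $\ell_c$ occurs only in the factor of $c$.
Hence, given the types and the profile, the probability of $\ell_c=\ell$ is proportional to
\[
 P_\ell=\exp(n\rho_j\Delta_j\ell)\prod_{i\in M}f\bigl(\alpha_{j,\ell},x_i(c)\bigr)\prod_{i\in F_{v,j}}f\bigl(\beta_{j,\ell},x_i(c)\bigr),
\]
where $f(a,x)=a^x(1-a)^{1-x}$.
As a function of $\logit a$, the expression $\ln f(a,x)$ has first derivative $x-a$ and second derivative $-a(1-a)\ge-1/4$.
Thus, $\logit a'-\logit a=d$ implies
\[
 \ln f(a',x)-\ln f(a,x)\ge d(x-a)-d^2/8.
\]
Apply this with $d=d_{j,\ell}$ to the targets and with $d=\Delta_j$ to the voters in $F_{v,j}$.
By~\eqref{eq:grid}, for $\ell<L$,
\[
 \ln\frac{P_{\ell+1}}{P_\ell}\ge n\Delta_j\Bigl(\rho_j-\sigma_c(\ell)-\frac{\rho_j}8-\frac{\Delta_j}8\Bigr)\ge n\Delta_j\Bigl(\frac{3\rho_j}4-\sigma_c(\ell)\Bigr).
\]
Put $\zeta=\min_j\rho_j\Delta_j/4>0$.
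Whenever $\sigma_c(\ell)\le\rho_j/2$, the conditional probability of $\ell_c=\ell$ is at most $\exp(-\zeta n)$.
Both $p_c$ and $\sigma_c(\ell)$ are determined by the types and the profile.
Summing over $\ell<L$ and $c$, and using $\sum_cp_c\le1$, bounds the expected spending by $L\exp(-\zeta n)$.
\end{proof}

\begin{lemma}\label{lem:stage}
The expected spending on tree candidates of stage less than $r$ and step $L$, including the root, is $o(1)$.
\end{lemma}
\begin{proof}
Let $c$ have stage $j<r$.
Call a child $c'$ of $c$ in stage $j+1$ a \emph{Twin} of $c$ if $\ell_{c'}=0$ and $X_{i,c'}=0$ for every voter $i$ of type $t(j+1)$.
Given the types, the $B_{j+1}$ children in this stage are twins independently.
By~\eqref{eq:tolerances} and $1-s_{j+1}\ge\exp(-2s_{j+1})$, each is a twin with probability at least
\[
 \frac{\exp(-n\rho_{j+1}\Lambda_{j+1})}{L+1}(1-s_{j+1})^n\ge\frac{\exp(-3\eta_{j+1}n/4)}{L+1}.
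\]
The expected number of twins is therefore at least $\exp(\eta_{j+1}n/4)/(L+1)$.
By the Chernoff bound and $|\calT|\le2^n$, with probability $1-o(1)$, every candidate of stage less than $r$ has at least $n$ twins.

Condition on the types, on $\ell_c=L$, and on the set of twins of $c$, and let $c'$ be a twin.
We claim that $p_c$ and $p_{c'}$ have the same conditional expectation.
Let $U$ and $U'$ be the sets of tree candidates that agree with $c$ and $c'$, respectively, in the first $j+1$ coordinates.
Changing coordinate $j+1$ gives a bijection between $U$ and $U'$ that sends $c$ to $c'$.
On $U\setminus\{c\}$, it preserves stages and commutes with taking parents.

Exchange the steps and all bits of corresponding candidates in $U\setminus\{c\}$ and $U'\setminus\{c'\}$, and exchange $Y_{i,c}$ with $Y_{i,c'}$ for every target $i$.
This preserves the conditional distribution, since $\alpha_c=\alpha_{c'}$ by~\eqref{eq:endpoints}.
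The same imitators approve $c$ and $c'$, so the exchange swaps the approvers of corresponding candidates in $U$ and $U'$.
A candidate outside $U\cup U'$ has no ancestor in these sets except possibly $c$, and the bits $X_{i,c}$ are unchanged.
Its approvers are therefore unchanged.
Thus, the conditional distribution of the profile is invariant under a renaming of candidates that swaps $c$ and $c'$.
The claim follows from neutrality.

Let $I_c$ indicate that $\ell_c=L$ and $c$ has at least $n$ twins.
The claim gives
\[
 \E[I_cp_c]\le\frac1n\E\Bigl[\sum_{c'\text{ a twin of }c}p_{c'}\Bigr].
\]
A candidate can be a twin only of its parent, so $\sum_c\E[I_cp_c]\le1/n$.
Together with the bound on the numbers of twins, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cover}
The expected spending on tree candidates of stage $r$ and step $L$ is $o(1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}, it suffices to consider a regular outcome.
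Let $c$ have stage $r$ and step $L$, and let $S$ be the set of targets approving $c$.
Then, $|S|\le\eps n$.
Choose $y_i=2$ for each imitator who approves $c$, $y_i=1$ for each other imitator, and arbitrary values $y_i$ for the targets.
Every resulting cover $(S,y)$ has the same approvers as $c$.
There are $D^{|M|}\ge64^{n/3}=4^n$ such covers, so neutrality gives $p_c\le4^{-n}$.
Since $|\calT|\le2^n$, the total spending is at most $2^{-n}$.
\end{proof}

We can now combine the bounds for exposed and hidden candidates.

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
It suffices to prove the theorem with $8\eps$ in place of $\eps$ for every $\eps\le\eps_0$.
Take $\delta=1/D$ and $K=4D$ as above.

First suppose that the rule is neutral.
By Lemmas~\ref{lem:step}, \ref{lem:stage}, and~\ref{lem:cover}, the expected spending on hidden candidates is $o(1)$.
Lemma~\ref{lem:regular} and $\Gamma_c\ge-1$ therefore give
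\[
 \E\Bigl[\sum_{c\in\calT}p_c\Gamma_c\Bigr]\ge\tau_1\E[p(\calT)]-o(1).
\]
By Lemma~\ref{lem:sp}, we obtain $\E[p(\calT)]\le2\delta/\tau_1+o(1)\le\eps$ for large $n$.
Every cover is approved by at most $\eps n$ targets, so
\[
 \E\Bigl[\sum_{i\in M}p(A_i)\Bigr]\le n\E[p(\calT)]+\eps n\le2\eps n.
\]
Since regular outcomes have probability $1-o(1)$, some regular outcome has $\sum_{i\in M}p(A_i)\le3\eps n$.
Let $G$ be the set of targets approving the root in this outcome.
Then, $G$ is cohesive, $|G|\ge0.376n$, and its average utility is at most $3\eps/0.376<8\eps$.

For an arbitrary $\delta$-Strategyproof rule, rename the candidates by a permutation, apply the rule, undo the renaming, and average over all permutations.
The resulting rule is neutral and $\delta$-Strategyproof, so it has a profile and a group $G$ as above.
The average utility of $G$ under this rule is the mean of its average utilities under the original rule at the renamed profiles.
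At one of these profiles, it is at most $8\eps$, and $G$ is still cohesive.
\end{proof}

\section{Approximate Strategyproofness with Fewer Candidates}

Theorem~\ref{thm:committee} allows a gain $\delta$ that does not depend on $n$, and it uses exponentially many candidates.
We now show that the first feature requires the second.
The proof is the standard argument of running a rule on a random sample of the ballots.

\begin{proposition}\label{prop:sampling}
Fix $k\ge1$ and $\delta,\eps>0$.
Suppose that $n$ is sufficiently large and
\[
 k\le m\le\exp\Bigl(\frac{\eps^2\delta n}{k(k+1)}\Bigr).
\]
Then, some $\delta$-Strategyproof randomized committee rule satisfies $(1+\eps k)$-JR with probability at least $1-\eps$ at every profile.
\end{proposition}
\begin{proof}
Sample $s=\lfloor\delta n/k\rfloor$ voters independently and uniformly, and apply a fixed JR rule~\cite{aziz2017} to their ballots.
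A given voter is sampled with probability at most $\delta/k$.
Her report has no effect otherwise, and her utility lies in $[0,k]$.
Hence, the rule is $\delta$-Strategyproof.

Consider a committee $W$ of size $k$ and a candidate $c$ such that at least $(1/k+\eps)n$ voters approve $c$ and no member of $W$.
The rule can select $W$ only if fewer than $s/k$ of the sampled ballots come from these voters.
By~\eqref{eq:hoeffding}, this has probability at most $\exp(-2\eps^2s)$.
There are at most $m^{k+1}\le\exp(\eps^2\delta n/k)$ pairs $(W,c)$, so a union bound proves the result.
\end{proof}

For $k\ge3$ and $\eps<1/24$, we have $1/k+\eps<3/8$.
Thus, the condition $m\ge K^n$ in Theorem~\ref{thm:committee} cannot be replaced by a subexponential lower bound.

\section{Future Work}

The main remaining question is the exact size of the groups that a randomized strategyproof rule can protect.
Our bounds are $3n/8$ and $n/2$.
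The loss in our construction comes from the long stages and the first short stages, where the imitators gain approvals faster than the targets lose them.
We do not know whether this loss can be removed, or whether some rule protects every cohesive group of $0.49n$ voters.

Condition~\eqref{eq:blocks} makes the constants in our proof grow like a tower of exponentials.
It would be useful to find smaller elections with the same behavior.
Proposition~\ref{prop:sampling} concerns only approximate strategyproofness, so it does not determine what exactly strategyproof rules can achieve with few candidates.

Finally, our manipulations both add and remove approvals, and our voters maximize the expected number of approved winners.
It is open whether the same bound holds when voters may only drop candidates, or under the other cardinality-based utility functions considered by Ai and Tao~\cite{ai2026}.

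\appendix
\section{The Long Stages}\label{app:long}

We solve the differential equation in Lemma~\ref{lem:long} and then estimate the combined effect of $J$ stages.

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Put $\gamma=0.82/J$.
For $0\le s<a\le0.85<b\le1$, define $z\in(s,a)$ by $(1-z)^{1+\gamma}=(1-a)(1-s)^\gamma$, and let
\[
 \alpha(\beta)=
 \begin{cases}
  1-(1-a)\Bigl(\dfrac{1-s}{1-\beta}\Bigr)^{\gamma},&s\le\beta\le z,\\[8pt]
  z^{1+\gamma}\beta^{-\gamma},&z\le\beta\le b.
 \end{cases}
\]
At $\beta=z$, both expressions have value $z$ and derivative $-\gamma$.
On the first interval, we have $\alpha\ge\beta$ and $\alpha'=-\gamma(1-\alpha)/(1-\beta)$.
On the second, we have $\alpha\le\beta$ and $\alpha'=-\gamma\alpha/\beta$.
Hence, $\alpha$ is positive, decreasing, and continuously differentiable, and it solves the required equation with $\alpha(s)=a$.
Its final value $\Phi(a,s,b)=z^{1+\gamma}b^{-\gamma}$ is continuous in $(a,s,b)$.

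First take $s=0$ and $b=1$.
With $H(a)=-a\ln a-(1-a)\ln(1-a)$, expansion in $\gamma$ gives
\[
 \Phi(a,0,1)=\bigl(1-(1-a)^{1/(1+\gamma)}\bigr)^{1+\gamma}=a-\gamma H(a)+O(\gamma^2),
\]
uniformly for $0.35\le a\le0.85$.
Put $I(a)=\int_a^{0.85}dx/H(x)$.
For such $a$, replacing $a$ by $\Phi(a,0,1)$ increases $I$ by $\gamma+O(\gamma^2)$.

The function $1/H$ is convex because $H$ is positive and concave.
It satisfies the following upper bounds:
\[
\begin{array}{c|cccccc}
 a&0.35&0.45&0.55&0.65&0.75&0.85\\\hline
 1/H(a)&1.545&1.454&1.454&1.545&1.779&2.366
\end{array}
\]
The trapezoidal rule therefore gives $I(0.35)<0.819$.

Let $a_0=0.85$ and $a_j=\Phi(a_{j-1},0,1)$.
If $a_J\ge0.35$, then $I(a_J)=0.82+O(1/J)$ and $I(a_J)\le I(0.35)<0.819$, which is impossible for large $J$.
Fix such a $J$, so that $0<a_J<0.35$.
By continuity, the composition of the maps $\Phi(\cdot,s_j,b)$ is defined at $0.85$ and has value in $(a_J/2,0.35)$ whenever $b$ is sufficiently close to $1$ and all $s_j$ are sufficiently small.
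Choosing such a $b<1$ and a sufficiently small $\eps_0<a_J/2$ proves the lemma.
\end{proof}

\end{document}
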